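\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ET}{\mathbf{ET}}
\newcommand{\LrET}{\mathbf{LrET}}
\newcommand{\RiET}{\mathbf{RiET}}
\newcommand{\LT}{\mathbf{LT}}
\newcommand{\ALT}{\mathbf{AnLT}}
\newcommand{\RiLT}{\mathbf{RiLT}}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\AMnd}{\mathbf{AnMnd}}
\newcommand{\PMnd}{\mathbf{PolyMnd}}
\newcommand{\SOp}{\mathbf{SOp}}
\newcommand{\RiOp}{\mathbf{RiOp}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}

\begin{document}

\title{\bf\Large Theories of analytic monads via generic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
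\maketitle

\begin{abstract}
We give a short proof of the theorem of Szawiel and Zawadowski that the categories of analytic and of polynomial monads on $Set$ are equivalent to the categories of linear-regular and of rigid equational theories. The proof shows, with the help of an algebra of subsets, that linear-regular terms are generic elements in the sense of Joyal. The descriptions by Lawvere theories and by operads come from the same lemmas on generic elements. The description of analytic Lawvere theories needs a correction: with unique diagonals, as originally stated, it describes the polynomial monads only.
\end{abstract}

\tableofcontents

\section{Introduction}

A finitary variety of algebras can be presented by operations and equations, by a Lawvere theory, or by a finitary monad on $Set$. Among the finitary monads, the analytic and the polynomial ones are singled out by their behaviour on pullbacks. Szawiel and Zawadowski \cite{SZ} determined what this behaviour means for the other presentations.

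Analytic monads are the monads of linear-regular theories, whose axioms can be chosen so that each variable appears once on each side. Polynomial monads are the monads of rigid theories. These are the linear-regular theories in which no linear-regular term is provably invariant under a non-trivial permutation of its variables. The second statement settled a question of Carboni and Johnstone (cf.\ \cite{CJ1}, \cite{CJ2}). Both statements are equivalences of categories, and both have versions for Lawvere theories and for operads. In this paper we prove again that the categories in each row of the following table are equivalent.
\[
\begin{array}{cccc}
\text{equations} & \text{Lawvere theories} & \text{monads} & \text{operads}\\ \hline
\LrET & \ALT & \AMnd & \SOp\\
\RiET & \RiLT & \PMnd & \RiOp
\end{array}
\]

The proof in \cite{SZ} goes through operads. It builds a category of spans from an operad, studies factorizations in this category, and compares it with a category of terms. It reaches monads through the equivalence of operads and analytic monads taken from \cite{Z}. At the central point of the comparison (faithfulness in \cite[Proposition 6.1]{SZ}) it uses, without an argument, that every provable equation is a renaming of a provable linear-regular one.

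We compare theories with monads directly. An element $b\in M(n)$ is generic if the transformation $X^n\to MX$ that it defines is weakly cartesian. The exactness properties of a monad can be read off its generic elements, and the link with syntax is a single statement, Lemma \ref{key}:
\begin{center}
\emph{a theory is linear-regular iff its linear-regular terms are generic.}
\end{center}
To prove it we map a free model into the algebra of subsets of another free model. The equational part of the theorem thus needs no operads, spans, factorization systems or analysis of derivations. The only result we import is the classical equivalence of the three presentations. In particular, we prove the part of Joyal's theorem that we use.

One entry of the table has to be repaired. In \cite{SZ} an analytic Lawvere theory is required to carry an orthogonal factorization system.\footnote{Definitions and numbering refer to the arXiv text of \cite{SZ}. We have not compared it with the journal version.} With this definition the equivalence $\ALT\simeq\AMnd$ is false, commutative monoids being a counterexample. We show that the original definition describes exactly the polynomial monads. We also show that the equivalence holds if one asks for the existence of diagonals and for uniqueness of factorizations up to isomorphism. The other seven categories in the table are exactly those of \cite{SZ}.

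The ingredients are not new. Generic elements and their relation to wide pullbacks are due to Joyal \cite{J}; see also \cite{AV}. Weber \cite{W} developed them for weakly cartesian transformations, monads and operads, and the polynomial case goes back at least to \cite{CJ1}. Sections \ref{gen} and \ref{op} are a condensed account of this material. That algebras of subsets inherit linear-regular equations is a theorem of Gautam \cite{Ga}, which has been generalized in the study of distributive laws (cf.\ \cite{MM}, \cite{FTMH}). Presentations by equations are related to plain operads in \cite[Appendix C]{Le} and to symmetric operads in \cite{Go}. It is noted in \cite{BKS} that linear-regular axioms give weakly cartesian monads. Factorizations by generic morphisms in theories appear in \cite{BMW} and, for $\infty$-categories, in \cite{H}. What we add is the use of Gautam's construction to obtain genericity, the resulting short route to the theorem, and the correction just described.

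The paper is arranged as follows. Section \ref{pres} fixes the definitions and states the theorem. Section \ref{gen} describes analytic and polynomial monads by their generic elements. Section \ref{eq} contains the proof for equational theories. Sections \ref{law} and \ref{op} treat Lawvere theories and operads; each depends on Section \ref{gen} only. We close with comments and examples.

\subsection*{Notation}

We put $(n]=\{1,\ldots,n\}$ and write $F(n)$ for $F((n])$. An element of $X^n$ is a function $(n]\to X$. For a functor $F:Set\to Set$, a function $f:X\to Y$ and $t\in FX$, we write $f\cdot t$ for $F(f)(t)$ and call it a \emph{renaming} of $t$. If $F$ is finitary, every element is a renaming of an element of some $F(n)$.

For a monad $(M,\eta,\mu)$ we write $x_i$ for $\eta(i)\in M(n)$. If $a\in M(k)$ and $t\in(MX)^k$, then $a(t_1,\ldots,t_k)$ stands for $\mu(t\cdot a)$. The \emph{disjoint substitution} of elements $b_i\in M(n_i)$ into $a$ is
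\[ a\lk b_1,\ldots,b_k\rk=a(j_1\cdot b_1,\ldots,j_k\cdot b_k)\in M(n_1+\cdots+n_k), \]
where the $j_i$ are the coproduct inclusions.

\section{Presentations of categories of algebras}\label{pres}

\subsection*{Monads}

A transformation $\tau:F\to G$ of endofunctors of $Set$ is \emph{weakly cartesian} if its naturality squares are weak pullbacks. That is, for $g:Y\to Z$, $t\in FZ$ and $s\in GY$ with $\tau(t)=g\cdot s$, there is $u\in FY$ with $g\cdot u=t$ and $\tau(u)=s$. It is \emph{cartesian} if $u$ is always unique. We use two formal properties.
\begin{itemize}
\item[(W1)] Composites and finite products of weakly cartesian transformations are weakly cartesian. If $\tau$ is weakly cartesian, so is $\tau_H:FH\to GH$ for any $H$.
\item[(W2)] If the transformations $\alpha_j:E_j\to F$ are jointly surjective and every $\tau\alpha_j$ is weakly cartesian, then $\tau$ is weakly cartesian.
\end{itemize}
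The first is immediate. For the second, write $t=\alpha_j(v)$, lift $v$ using $\tau\alpha_j$, and apply $\alpha_j$ to the lift.

A \emph{wide pullback} is the limit $P$ of a set of functions $g_i:Y_i\to Z$. The functor $F$ \emph{weakly preserves} it if every family $s_i\in FY_i$ with a common image in $FZ$ comes from an element of $FP$. It preserves it if this element is always unique.

$\Mnd$ is the category of finitary monads on $Set$. Such a monad is \emph{analytic} if $M$ weakly preserves wide pullbacks and $\eta$, $\mu$ are weakly cartesian. These monads and the weakly cartesian monad morphisms form $\AMnd$. Deleting the word `weakly' throughout gives the \emph{polynomial} monads and the category $\PMnd$.

\subsection*{Equational theories}

An equational theory $T=(L,A)$ consists of sets $L_n$ of $n$-ary operation symbols and a set $A$ of equations in contexts $\vec{x}^n=x_1,\ldots,x_n$. An interpretation $I:T\to T'$ assigns to each symbol in $L_n$ a term of $T'$ in context $\vec{x}^n$, so that the induced translation $\bar I$ of terms makes the axioms provable. Provably equal interpretations are identified. This is the category $\ET$.

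A term in context is \emph{linear-regular} if it contains each variable of the context exactly once. Every term is a renaming of a linear-regular one: give each occurrence of a variable its own name. An equation is linear-regular if both sides are, and a theory is linear-regular if its axioms follow from its linear-regular consequences. $\LrET$ consists of these theories and the interpretations that send symbols to linear-regular terms. A linear-regular theory is \emph{rigid} if, for linear-regular $t:\vec{x}^n$ and $\sigma\in S_n$, it proves $t=\sigma\cdot t$ only when $\sigma=1$. Rigid theories form the full subcategory $\RiET$ of $\LrET$.

We write $M_T$ for the monad of free models of $T$. Thus $M_T(n)$ is the set of classes $[t]$ of terms in context $\vec{x}^n$ under provable equality, and $I$ induces the monad morphism $[t]\mapsto[\bar I t]$.

\subsection*{Lawvere theories}

$\LT$ is the category of Lawvere theories. Their objects are the natural numbers, $n$ being the power $1^n$ with chosen projections, and interpretations are the functors that fix the objects and preserve these projections. The theory $\bT_M$ of a monad has $\bT_M(n,m)=M(n)^m$, with substitution as composition. A function $\phi:(k]\to(n]$ gives the morphism $\pi_\phi=(x_{\phi(1)},\ldots,x_{\phi(k)}):n\to k$, and $a\circ\pi_\phi=\phi\cdot a$.

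A morphism is \emph{structural} if it has the form $\alpha\circ\pi_\phi\circ\beta$ with $\alpha$, $\beta$ invertible. A morphism $a$ is \emph{analytic} if every square $a\circ t=s\circ e$ with $e$ structural has a diagonal, i.e.\ a morphism $d$ with $d\circ e=t$ and $a\circ d=s$. It is \emph{strictly analytic} if the diagonal is always unique. A (\emph{strict}) \emph{factorization} of a morphism is a presentation of it as $a\circ e$, with $e$ structural and $a$ (strictly) analytic. Two factorizations $a\circ e=a'\circ e'$ are \emph{isomorphic} if $\theta\circ e=e'$ and $a'\circ\theta=a$ for some invertible $\theta$.

A theory has \emph{simple automorphisms} if, for all $n$, the map
\[ \rho_n:S_n\times Aut(1)^n\to Aut(n),\qquad (\sigma,a_1,\ldots,a_n)\mapsto(a_1\times\cdots\times a_n)\circ\pi_\sigma \]
is a bijection. We call a theory with simple automorphisms
\begin{itemize}
\item \emph{analytic} if every morphism has a factorization, unique up to isomorphism;
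\item \emph{rigid} if it is analytic and each $S_n$ acts freely on the analytic morphisms $n\to1$;
\item \emph{strictly analytic} if every morphism has a strict factorization.
\end{itemize}
$\ALT$ consists of the analytic theories and the interpretations preserving analytic morphisms. $\RiLT$ is its full subcategory of rigid theories.

What we call strictly analytic, for morphisms and for theories, is called analytic in \cite{SZ}. The last sentence of Theorem \ref{main} shows that this makes no difference to $\RiLT$.

\subsection*{Operads}

$\SOp$ is the category of symmetric operads in $Set$, with $S_n$ acting on $\cO_n$ on the left. As in \cite{SZ}, $\RiOp$ is the full subcategory of operads in which all these actions are free. The monad of $\cO$ is
\[ M_\cO X=\sum_{n}X^n\otimes_n\cO_n,\qquad [f\sigma,a]=[f,\sigma\cdot a]\quad(\sigma\in S_n), \]
with unit and multiplication given by the unit and the composition of $\cO$.

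\subsection*{The equivalences}

We take as known that $T\mapsto M_T$ and $M\mapsto\bT_M$ are equivalences of categories $\ET\to\Mnd$ and $\Mnd\to\LT$ (cf.\ \cite{Lw}, \cite{ARV}).

\begin{theorem}\label{main}
The functors $T\mapsto M_T$, $M\mapsto\bT_M$ and $\cO\mapsto M_\cO$ give equivalences
\[ \LrET\simeq\AMnd,\qquad \AMnd\simeq\ALT,\qquad \SOp\simeq\AMnd, \]
\[ \RiET\simeq\PMnd,\qquad \PMnd\simeq\RiLT,\qquad \RiOp\simeq\PMnd. \]
A Lawvere theory is rigid iff it is strictly analytic, and in that case all its analytic morphisms are strictly analytic.
\end{theorem}

The theorem is the conjunction of Propositions \ref{eqthm}, \ref{lawthm} and \ref{opthm}.

\section{Generic elements}\label{gen}

\subsection*{Functors}

An element $b\in F(n)$ defines a transformation $\hat b:X^n\to FX$, $f\mapsto f\cdot b$. We call $b$ \emph{generic} if $\hat b$ is weakly cartesian, that is, if
\[ f\cdot b=g\cdot s\quad\text{implies}\quad gh=f\ \text{ and }\ h\cdot b=s\ \text{ for some } h. \]
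If $b$ is generic, so is $\sigma\cdot b$ for $\sigma\in S_n$. A family of elements is \emph{sufficient} if every element of $F$ is a renaming of one of its members. $F$ has \emph{enough generics} if its generic elements form a sufficient family.

\begin{lemma}\label{unique}
\begin{enumerate}
\item[(i)] If $b\in F(n)$ and $b'\in F(n')$ are generic and $f\cdot b=f'\cdot b'$, then $n=n'$ and there is $\sigma\in S_n$ with $\sigma\cdot b=b'$ and $f'\sigma=f$.
\item[(ii)] A sufficient family of generics contains every generic up to a permutation.
\item[(iii)] If $F$ has enough generics, then $\tau:F\to G$ is weakly cartesian iff it preserves generics.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Genericity of $b$ gives $\sigma:(n]\to(n']$ satisfying the two equations. Genericity of $b'$, applied to $1\cdot b'=\sigma\cdot b$, shows that $\sigma$ is onto. So $n\ge n'$. By symmetry $n=n'$, and $\sigma$ is a bijection.

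(ii) Write a generic $b'$ as $f\cdot b$ with $b$ in the family, and apply (i).

(iii) We have $\widehat{\tau(b)}=\tau\circ\hat b$. Apply (W1) and (W2).
\end{proof}

\begin{lemma}[Joyal]\label{joyal}
A finitary functor $F$ weakly preserves wide pullbacks iff it has enough generics.
\end{lemma}

\begin{proof}
Suppose there are enough generics and the elements $g_i\cdot s_i$ are all equal, say to $f\cdot b$ with $b$ generic. Choose $h_i$ with $g_ih_i=f$ and $h_i\cdot b=s_i$. The $h_i$ define a function $h$ into the wide pullback, and $h\cdot b$ is the required element.

For the converse, call the image of $s\in FY$ in $F(1)$ the \emph{shape} of $s$. Renaming does not change the shape. Fix $e\in F(1)$. The product of the sets $(k]$, over all pairs $(k,s)$ with $s\in F(k)$ of shape $e$, is a wide pullback over $(1]$. Hence all these $s$ are renamings of a single element. As $F$ is finitary, there is $b\in F(n)$ of which every element of shape $e$ is a renaming. Choose such a $b$ with $n$ least. Then every $u:(n]\to(n]$ with $u\cdot b=b$ is a permutation, since otherwise we could replace $(n]$ by the image of $u$.

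It remains to see that $b$ is generic. Let $f\cdot b=g\cdot s$, and let $p$, $q$ be the projections of the pullback of $f$ and $g$. There is $w$ with $p\cdot w=b$ and $q\cdot w=s$. It has shape $e$, so $w=r\cdot b$ for some $r$. Then $pr\cdot b=b$, so $pr$ is a permutation. The function $h=qr(pr)^{-1}$ satisfies $gh=f$ and $h\cdot b=s$.
\end{proof}

\begin{lemma}\label{free}
A finitary functor $F$ with enough generics preserves wide pullbacks iff each $S_n$ acts freely on the generics in $F(n)$. A weakly cartesian transformation between finitary functors preserving wide pullbacks is cartesian.
\end{lemma}

\begin{proof}
Let $F$ preserve wide pullbacks, and let $\sigma\cdot b=b$ with $b$ generic. The elements $(1,1)\cdot b$ and $(1,\sigma)\cdot b$ of $F((n]\times(n])$ have the same two projections, so they are equal. Genericity gives $h$ with $(1,\sigma)h=(1,1)$, whence $\sigma=1$.

Conversely, let the actions be free and let $b$ be generic. Then $\hat b$ is injective by Lemma \ref{unique}(i). So, for all $f$ and $g$, the map $h\mapsto h\cdot b$ is a bijection
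\begin{equation}\label{fibre}
\{h: gh=f\}\ \cong\ \{s: g\cdot s=f\cdot b\}.
\end{equation}
A lift of $f$ to a wide pullback is the same as a family of lifts to the $Y_i$. Thus $F$ preserves wide pullbacks.

For the last claim, $\tau(b)$ is generic and $\tau(h\cdot b)=h\cdot\tau(b)$. By (\ref{fibre}) for $b$ and for $\tau(b)$, the elements over $f\cdot b$ are mapped bijectively onto the elements over $\tau(f\cdot b)$.
\end{proof}

In particular, $\PMnd$ is a full subcategory of $\AMnd$.

\subsection*{Monads}

\begin{proposition}\label{crit}
A finitary monad $M$ is analytic iff it has enough generics, $x_1\in M(1)$ is generic, and generics are closed under disjoint substitution. An analytic monad is polynomial iff the symmetric groups act freely on its generics.
\end{proposition}

\begin{proof}
By Lemma \ref{joyal} we may assume that $M$ has enough generics. The condition on the unit is clear, as $\eta=\hat x_1$. For $c=a\lk b_1,\ldots,b_k\rk$ the transformation $\hat c$ is the composite
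\[ X^{n_1}\times\cdots\times X^{n_k}\xrightarrow{\ \hat b_1\times\cdots\times\hat b_k\ }(MX)^k\xrightarrow{\ \hat a_{MX}\ }MMX\xrightarrow{\ \mu_X\ }MX. \]
Let $a,b_1,\ldots,b_k$ range over the generics. The composites of the first two arrows are then weakly cartesian and jointly surjective. By (W1) and (W2), $\mu$ is weakly cartesian iff all these $c$ are generic.

The second claim follows from Lemma \ref{free}. Indeed, if $M$ preserves wide pullbacks then so does $MM$, and the lemma makes $\eta$ and $\mu$ cartesian.
\end{proof}

\section{Equational theories vs Monads}\label{eq}

\begin{lemma}\label{key}
A theory $T$ is linear-regular iff the class of every linear-regular term is generic in $M_T$. In that case $M_T$ has no other generics.
\end{lemma}

\begin{proof}
Write $M=M_T$. Let $T$ be linear-regular and let $g:Y\to Z$ be a function. Interpret each symbol $\ell\in L_k$ on the power set $\cP(MY)$ by
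\[ \ell(U_1,\ldots,U_k)=\{\ell(u_1,\ldots,u_k):u_i\in U_i\}. \]
For a linear-regular term $t:\vec{x}^n$ we then have
\begin{equation}\label{subsets}
t(U_1,\ldots,U_n)=\{t(u_1,\ldots,u_n):u_i\in U_i\}.
\end{equation}
This follows by induction on $t$: each variable occurs in exactly one immediate subterm, so the choices made in different subterms are independent. By (\ref{subsets}), $\cP(MY)$ satisfies the linear-regular consequences of $T$, and hence it is a model of $T$. Since $MZ$ is free, there is a homomorphism
\[ g^*:MZ\to\cP(MY),\qquad g^*(\eta(z))=\{\eta(y):g(y)=z\}. \]
By (\ref{subsets}) again, for linear-regular $t:\vec{x}^n$ and $f\in Z^n$,
\begin{equation}\label{lifts}
g^*(f\cdot[t])=\{h\cdot[t]:gh=f\}.
\end{equation}
Every $s\in MY$ is a renaming of the class of a linear-regular term, so (\ref{lifts}) shows that $s\in g^*(g\cdot s)$. If now $g\cdot s=f\cdot[t]$, then $s$ belongs to the set (\ref{lifts}). This says that $[t]$ is generic.

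Conversely, suppose that linear-regular terms have generic classes, and let $T$ prove $s=t$. Write the two terms as $s=f\cdot s_0$ and $t=f'\cdot t_0$, with $s_0$, $t_0$ linear-regular. Lemma \ref{unique}(i) gives a permutation $\sigma$ with $[\sigma\cdot s_0]=[t_0]$ and $f'\sigma=f$. So $s=t$ is the renaming along $f'$ of the provable linear-regular equation $\sigma\cdot s_0=t_0$.

The last claim is Lemma \ref{unique}(ii).
\end{proof}

\begin{proposition}\label{eqthm}
The equivalence $\ET\to\Mnd$ restricts to equivalences $\LrET\to\AMnd$ and $\RiET\to\PMnd$.
\end{proposition}

\begin{proof}
Let $T$ be linear-regular. By Lemma \ref{key}, the generics of $M_T$ are the classes of linear-regular terms. They form a sufficient family, which contains $x_1$ and is closed under disjoint substitution. By Proposition \ref{crit}, $M_T$ is analytic. By the same proposition it is polynomial iff permutations act freely on these classes, i.e.\ iff $T$ is rigid.

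Let $I:T\to T'$ be any interpretation between linear-regular theories. If $I$ is linear-regular, then $\bar I$ preserves linear-regular terms, so the induced monad morphism preserves generics. Conversely, if this morphism preserves generics, then $\bar I(\ell(x_1,\ldots,x_n))$ is provably equal to a linear-regular term for every $\ell\in L_n$, so $I$ is linear-regular. By Lemma \ref{unique}(iii), the functor $\LrET\to\AMnd$ is therefore well defined, full and faithful.

Finally, let $M$ be analytic. Take the generics in $M(n)$ as the $n$-ary symbols of a theory $T$. As axioms take all equations in contexts $\vec{x}^n$ whose sides have the same value in $M(n)$. Evaluation of terms is a monad morphism $M_T\to M$. On finite sets it is injective by the choice of axioms, and onto because there are enough generics. So it is an isomorphism. The value of a linear-regular term is built from $x_1$ and the symbols by disjoint substitutions and permutations, so it is generic by Proposition \ref{crit}. By Lemma \ref{key}, $T$ is linear-regular. If $M$ is polynomial, $T$ is rigid by the first paragraph.
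\end{proof}

\section{Lawvere theories vs Monads}\label{law}

Every Lawvere theory is isomorphic to some $\bT_M$, so we consider only these. A morphism $a:k\to m$ is an element of $M^m(k)$, where $M^mX=(MX)^m$. Substitution into $a$ is a transformation $\tilde a:M^k\to M^m$, and
\begin{equation}\label{hats}
\tilde a=\mu^m\circ\hat a_M,\qquad \hat a=\tilde a\circ\eta^k.
\end{equation}
To see that a transformation of finitary functors is (weakly) cartesian, it is enough to test it on functions between finite sets. Indeed, every function is a filtered colimit of such, and filtered colimits in $Set$ preserve pullbacks and surjections.

\begin{lemma}\label{diag}
A morphism $a$ is analytic iff $\tilde a$ is weakly cartesian, and strictly analytic iff $\tilde a$ is cartesian.
\end{lemma}

\begin{proof}
Isomorphisms do not affect diagonals, so only squares $a\circ t=s\circ\pi_g$ matter. Such a square is a pair $(t,s)$ with $\tilde a(t)=g\cdot s$. A diagonal is an element $d$ with $g\cdot d=t$ and $\tilde a(d)=s$.
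\end{proof}

\begin{lemma}\label{simple}
If $\bT_M$ has simple automorphisms, then distinct variables are distinct elements, distinct objects are not isomorphic, and every (strict) factorization is isomorphic to a (strict) factorization of the form $a\circ\pi_\phi$.
\end{lemma}

\begin{proof}
Injectivity of $\rho_2$ gives $x_1\ne x_2$ in $M(2)$, and the first claim follows by renaming.

Suppose $\theta:k\to m$ is invertible and $k<m$. The automorphism $\theta\times\theta^{-1}$ of $k+m$ has components $a_j(x_{\sigma(j)})$, with $a_j$ invertible and $\sigma$ a permutation. Some $j\le m$ has $\sigma(j)>k$, and then $x_{\sigma(j)}=a_j^{-1}(\theta_j(x_1,\ldots,x_k))$. Rename $x_{\sigma(j)}$ once to $x_1$ and once to $x_2$, and all other variables to $x_1$. This gives $x_1=x_2$, a contradiction.

So every isomorphism is in the image of some $\rho_n$. Since
\[ \pi_\phi\circ(a_1\times\cdots\times a_n)=(a_{\phi(1)}\times\cdots\times a_{\phi(k)})\circ\pi_\phi, \]
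every structural morphism has the form $\alpha\circ\pi_\phi$ with $\alpha$ invertible. In a factorization, $\alpha$ can be moved to the analytic part.
\end{proof}

\begin{lemma}\label{forward}
If $M$ is analytic, then $\bT_M$ is analytic, and its analytic morphisms into $m$ are the generics of $M^m$. If $M$ is polynomial, they are all strictly analytic.
\end{lemma}

\begin{proof}
By (\ref{hats}) and (W1), $\tilde a$ is weakly cartesian iff $\hat a$ is. With Lemma \ref{diag} this identifies the analytic morphisms. If $M$ is polynomial, a weakly cartesian $\tilde a$ is cartesian by Lemma \ref{free}.

The products $b_1\times\cdots\times b_m$ of generics $b_j\in M(k_j)$ are generic in $M^m$ by (W1), and they form a sufficient family. So every morphism has a factorization $a\circ\pi_\phi$. By Lemma \ref{unique}(i), any two factorizations of this form differ by a permutation. In view of Lemma \ref{simple}, it remains to check that automorphisms are simple.

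An automorphism $a$ of $m$ is analytic. By Lemma \ref{unique}(ii) it equals $(b_1\times\cdots\times b_m)\circ\pi_\sigma$, with $b_j\in M(k_j)$ generic and $\sum k_j=m$. If $k_j=0$, then $x_j=a_j\circ a^{-1}$ is a renaming both of $b_j\in M(0)$ and of $x_1\in M(1)$, against Lemma \ref{unique}(i). So all $k_j$ equal $1$. Composition with $b_1\times\cdots\times b_m$ is a bijection of $\bT_M(1,1)^m$. Hence left multiplication by each $b_j$ is a bijection of the monoid $\bT_M(1,1)$, and $b_j$ is invertible. Thus $\rho_m$ is onto. It is injective because any $b\in Aut(1)$ is generic, so that $b(x_i)$ determines $b$ and $i$ by Lemma \ref{unique}(i).
\end{proof}

\begin{lemma}\label{backward}
If $\bT_M$ is analytic, then $M$ is analytic. If $\bT_M$ is strictly analytic, then $M$ is polynomial.
\end{lemma}

\begin{proof}
In the second case we use only strict factorizations. These are unique up to isomorphism, because their diagonals are unique. By Lemma \ref{simple}, in either case the (strictly) analytic morphisms $a:k\to1$ form a sufficient family in $M$.

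We first show that $\eta$ is weakly cartesian. Let $g$ be a function between finite sets with $g\cdot s=x_i$, and write $s=a\circ\pi_\phi$ with $a$ in this family. Then $a\circ\pi_{g\phi}$ and $1\circ x_i$ are two factorizations of $x_i$. So $a$ is invertible, and $k=1$ by Lemma \ref{simple}. Identifying all variables in $a(x_{g\phi(1)})=x_i$ shows that $a$ is the identity. Hence $s=x_{\phi(1)}$ and $g\phi(1)=i$, as required.

For $a$ in the family, $\hat a=\tilde a\circ\eta^k$ is now weakly cartesian, so $M$ has enough generics. The transformations $\hat a_M$ are jointly surjective and $\mu\circ\hat a_M=\tilde a$, so $\mu$ is weakly cartesian by (W2). By Lemma \ref{joyal}, $M$ is analytic.

In the strict case, let $\sigma\cdot a=a$ with $a$ in the family, and let $\Delta=(x_1,\ldots,x_1):1\to k$. Both the identity and $\pi_\sigma$ are diagonals of the square $a\circ\Delta=a\circ\Delta$, so $\sigma=1$. By Lemma \ref{unique}(ii) the actions on all generics are free, and $M$ is polynomial by Proposition \ref{crit}.
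\end{proof}

\begin{proposition}\label{lawthm}
The equivalence $\Mnd\to\LT$ restricts to equivalences $\AMnd\to\ALT$ and $\PMnd\to\RiLT$. The rigid theories are exactly the strictly analytic ones, and in them every analytic morphism is strictly analytic.
\end{proposition}

\begin{proof}
By Lemmas \ref{forward} and \ref{backward}, $M$ is analytic iff $\bT_M$ is. The analytic morphisms $n\to1$ are then the generics of $M$, so $M$ is polynomial iff $\bT_M$ is rigid. The second sentence follows from the same two lemmas. A morphism $\tau$ between analytic monads acts on morphisms into $m$ as $\tau^m$. By Lemma \ref{unique}(iii) it preserves analytic morphisms iff all $\tau^m$ are weakly cartesian. By (W1) this holds iff $\tau$ is weakly cartesian.
\end{proof}

\section{Operads vs Monads}\label{op}

The following is known (cf.\ \cite{J}, \cite{W}, \cite{Z}). We include the proof to complete the table.

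\begin{proposition}\label{opthm}
The functor $\cO\mapsto M_\cO$ gives equivalences $\SOp\to\AMnd$ and $\RiOp\to\PMnd$.
\end{proposition}

\begin{proof}
The map $a\mapsto[1,a]$ embeds $\cO_n$ equivariantly in $M_\cO(n)$. It takes the unit to $x_1$ and operad composition to disjoint substitution. Each $[1,a]$ is generic: if $[f,a]=g\cdot[r,a']$, then $f=gr\sigma$ and $a'=\sigma\cdot a$ for some permutation $\sigma$, and we can take $h=r\sigma$. These elements form a sufficient family, so by Lemma \ref{unique}(ii) they are all the generics. By Proposition \ref{crit}, $M_\cO$ is analytic, and it is polynomial iff $\cO$ lies in $\RiOp$. Morphisms of operads induce transformations that preserve generics, and so are weakly cartesian.

Conversely, for any monad the sets $M(n)$ form an operad under permutations and disjoint substitution. If $M$ is analytic, its generics form a suboperad $\cG(M)$, and $\cG$ is a functor on $\AMnd$ by Lemma \ref{unique}(iii). We have just seen that $\cG(M_\cO)\cong\cO$. The monad morphism $M_{\cG(M)}\to M$, $[f,b]\mapsto f\cdot b$, is onto because there are enough generics, and injective by Lemma \ref{unique}(i). Both isomorphisms are natural.
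\end{proof}

\section{Comments and examples}

\begin{enumerate}
\item The monad of commutative monoids is analytic, but its Lawvere theory is not strictly analytic. With $\Delta:1\to2$ and $+:2\to1$, the square $+\circ\Delta=+\circ\Delta$ has two diagonals, the identity and the transposition. Every factorization of $+$ is isomorphic to $+\circ1$, so none is strict. It is therefore the uniqueness of the diagonal, asserted in the proof of \cite[Proposition 4.4]{SZ}, that fails. The uniqueness of factorizations stated in \cite[Lemma 2.1]{SZ} survives, and it is what our definition keeps. In \cite{H} this difficulty does not arise, since the spans there retain their automorphisms.

\item It would not be enough merely to drop the uniqueness of diagonals. The theory of semilattices with a least element, whose monad is the finite power set, has simple automorphisms. The joins $x_1\vee\cdots\vee x_k$ are analytic: if $g(S)=U_1\cup\cdots\cup U_k$, then the sets $S\cap g^{-1}(U_i)$ form a diagonal. Taking products of joins, we see that every morphism has a factorization. But $x_1$ is a renaming of $x_1\vee x_2$, so $\eta$ is not weakly cartesian.

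\item Linear-regularity depends on the chosen symbols. If we add to the theory of monoids a symbol $q$ with the axiom $q(x_1)=x_1x_1$, the monad does not change. The linear-regular term $q(x_1)$ is not generic, however, so the new theory is not linear-regular. Thus $M_T$ is analytic iff $T$ is \emph{isomorphic} to a linear-regular theory. Lemma \ref{key} tells us when $T$ itself is one.

\item An isomorphism of monads is cartesian. By Theorem \ref{main}, the inclusions of $\LrET$ in $\ET$ and of $\ALT$ in $\LT$ are therefore full on isomorphisms. The monadicity results and the distributive law of \cite[Proposition 4.5 and Theorem 5.2]{SZ} are separate from the characterization, and we have not treated them.
\end{enumerate}

\end{document}
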